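\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cd}{cd}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Square Classes of the Maximal Multiquadratic Extension]
{The Galois Module of Square Classes of the Maximal Multiquadratic Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
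Let $J$ be the square class group of the maximal multiquadratic extension
of a field $F$. Adem, Gao, Karagueuzian and Min\'a\v{c} proved that the
Galois action on $J$ is trivial exactly when $F$ is a \textit{C}-field.
We show that for every other field $J$ is the direct sum of a trivial
module and a single indecomposable module, and that $J$ determines the
Witt ring of $F$ once it is known whether $-1$ is a square. Using the
recent proof of the elementary type conjecture, we also compute the socle
length of $J$ for all fields and answer a question relating this length
to cohomological dimension.
\end{abstract}

\maketitle

\section{Introduction}

The square class group of a Galois extension $K/F$ is a module over
$\Gal(K/F)$, and its submodules describe the multiquadratic extensions of
$K$ which are Galois over $F$. Most elementary abelian $2$-groups have
wild representation type, so one might not expect a decomposition theorem
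for these modules over arbitrary fields. The purpose of this paper is to
prove one when $K$ is the maximal multiquadratic extension of $F$, and to
find out what the module knows about $F$.

All fields have characteristic different from $2$. Let $F^{(2)}$ be the
compositum of the quadratic extensions of $F$, and put
$G_F^{[2]}=\Gal(F^{(2)}/F)$ and $J=J(F)=\dot F^{(2)}/(\dot F^{(2)})^2$.
We write
\[
0=J_0\subset J_1\subset J_2\subset\dots\subset J
\]
for the socle series of this $G_F^{[2]}$-module, and $l(F)\le\infty$ for
its length. Adjoining to $F^{(2)}$ the square roots of the elements of
$J_1$, respectively $J$, gives fields $F^{(3)}\subset F^{\{3\}}$. Their
Galois groups over $F$ are the \textit{W}-\textsl{group} of \cite{MS} and
the \textit{V}-\textsl{group} of \cite{AGKM}.

The main theorem of Adem, Gao, Karagueuzian and Min\'a\v{c}
\cite[3.1]{AGKM} says that these two groups coincide, that is $J=J_1$, if
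and only if $F$ is a \textit{C}-field: a field whose Witt ring $WF$ is a
group ring over some $\bbZ/n\bbZ$. Leep and Smith \cite{LS} gave an
elementary proof, and Chebolu, Min\'a\v{c} and Quadrelli \cite{CMQ} proved
an analogue at odd primes. Outside the class of \textit{C}-fields, $J$ has
been described when the maximal pro-$2$ Galois group is free of finite
rank \cite{AGKM,HMNST} and when $F$ is local \cite{AGKM,Eimer}. For
biquadratic extensions of arbitrary fields see \cite{CMSS}.

A square class $x\ne\pm1$ is \textsl{rigid} if $\la1,x\ra$ represents only
$1$ and $x$. The \textsl{basic part} $B$ of $\dot F/\dot F^2$ consists of
$\pm1$ and the classes $x$ for which $x$ or $-x$ is not rigid. It is a
subgroup \cite{BCW}, and we call $b(F)=\dim_{\bbF_2}B$ the \textsl{basic
rank} of $F$. The \textit{C}-fields are those with $B=\{\pm1\}$. Our first
two results apply to all the remaining fields, with no finiteness
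hypothesis.

\begin{thm}{\rm\textbf{(\ref{t:decomp})}}
If $F$ is not a \textit{C}-field, then $J$ is the direct sum of the
trivial module $(\dot F/\dot F^2)/B$ and one nontrivial indecomposable
module, whose endomorphism ring is local.
\end{thm}

\begin{thm}{\rm\textbf{(\ref{t:witt})}}
Suppose that $F$ is not a \textit{C}-field, and that $-1$ is a square in
both or neither of $F$ and $F'$. If the pairs $(G_F^{[2]},J_2(F))$ and
$(G_{F'}^{[2]},J_2(F'))$ are isomorphic, then $WF\cong WF'$.
\end{thm}

Thus the action on $J$, as soon as it is nontrivial, remembers the theory
of quadratic forms over $F$. Both theorems come from a study of the
linear maps which preserve the linear syzygies among the Steinberg
relations. Next we determine the length of $J$.

\begin{thm}{\rm\textbf{(\ref{t:length})}}
Suppose that $F$ is not a \textit{C}-field, and let $b=b(F)$. If $b$ is
infinite, then so is $l(F)$. If $b$ is finite, then $l(F)=b$ when some
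anisotropic binary form represents $2^b$ square classes, and $l(F)=b-1$
otherwise.
\end{thm}

We also show that the \textit{V}-group is a finite extension of the
\textit{W}-group exactly when $b$ is finite, and we give sharp bounds for
the order of the kernel (\ref{c:finite}, \ref{c:index}).

Let $G_q$ be the Galois group of the quadratic closure of $F$. In
\cite[5.1]{AGKM} it is asked, following Gao, which nonreal fields with
$2^n$ square classes satisfy $l(F)+\cd(G_q)=n+1$. We prove that
$l(F)+\cd(G_q)\ge n+1$ for all of them with $n\geq 1$, and we determine
the cases of equality (\ref{c:gao}). Our last result is a converse to
Theorem~\ref{t:witt}.

\begin{thm}{\rm\textbf{(\ref{t:Vgroup})}}
If $b(F)$ is finite, then $WF$ determines the \textit{V}-group of $F$,
and hence the module $J$.
\end{thm}

The results of \S\S5--6 rely on Pstr\k{a}gowski's recent proof of the
elementary type conjecture \cite{Ps}; those of \S3 do not. That conjecture
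concerns fields with finitely many square classes, and we reach arbitrary
fields by way of their subfields of finite transcendence degree. When
$b(F)$ is infinite we do not classify the indecomposable summand up to
isomorphism.

The paper is arranged as follows. In \S2 we collect preliminaries and
split off the trivial summand. In \S3 we prove the first two theorems. In
\S4 we extend an inequality of Carlsson to infinite complexes, and in \S5
we use it to compute $l(F)$. The last theorem is proved in \S6.

Cohomology has coefficients in $\bbF_2$ unless others are shown. We write
$\Phi(G)$ for the Frattini subgroup of $G$, $l(M)$ for the socle length of
a module $M$, and $D(\psi)$ for the set of square classes represented by a
form $\psi$.

\section{Preliminaries}

Put $E=G_F^{[2]}=G_q/\Phi(G_q)$. By Kummer theory $J=H^1(\Phi(G_q))$, and
the \textit{V}-group is $G_q/\Phi^2(G_q)$, where $\Phi^2=\Phi\circ\Phi$.
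Every element of $J$ generates a finite submodule, so $J=\bigcup J_i$.

We write $V=\dot F/\dot F^2=H^1(E)$ additively and denote the class of
$-1$ by $\rho$. Products of elements of $V$ are taken in the symmetric
algebra $S^*V=H^*(E)$, which is a unique factorization domain. Let $R$ be
the kernel of inflation $S^2V\to H^2(G_q)$. We call $a,c\in V$
\textsl{orthogonal} if $ac\in R$, that is, if the quaternion algebra
$(a,c)$ splits. The classes orthogonal to $a$ form the subspace
$N(a)=D\la1,-a\ra$, which contains $a+\rho$.

By Merkurjev's theorem \cite{Mer}, inflation is onto in degree $2$ and $R$
is spanned by products of orthogonal classes. The Harrison--Cordes
criterion \cite[XII.1]{Lam} says that $WF\cong WF'$ if and only if some
isomorphism $V\to V'$ carries $\rho$ to $\rho'$ and $R$ onto $R'$.

Transgression identifies $J_1$ with $R$. For $j\in J_2$ the map
$\sigma\mapsto(\sigma-1)j$ is a continuous homomorphism $E\to R$, so it is
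an element $\partial j$ of $V\otimes R$. We shall use the analogue of
Hilbert's Theorem 90 from \cite[4.1]{AGKM} in the following form.

\begin{proposition}\label{p:90}
The map $\partial$ identifies $J_2/J_1$ with the kernel of the
multiplication map $V\otimes R\to S^3V$.
\end{proposition}

\begin{definition}
A nonzero class $a\in V$ is \textsl{wide} if $\dim N(a)\ge2$. The field
$F$ is \textsl{basic} if $B=V$.
\end{definition}

Thus $B$ consists of $0$, $\rho$ and the classes $a$ for which $a$ or
$a+\rho$ is wide. By \cite[1.9]{Ware}, $F$ is a \textit{C}-field if and
only if it has no wide class. If $\rho$ is wide, then so is every class in
$N(\rho)\setminus\{0,\rho\}$. Hence $F$ is a \textit{C}-field if and only
if $B=\{0,\rho\}$.

If $c\notin B$ then $N(c)=\{0,c+\rho\}$. It follows that $N(a)\subset B$
for all nonzero $a\in B$. The map
\[
q\colon V\to R,\qquad q(a)=a(a+\rho),
\]
is linear with kernel $\{0,\rho\}$, and $q(a)\in S^2B$ only when $a\in B$.
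Therefore $R_B:=R\cap S^2B$ is spanned by products of orthogonal classes
of $B$, and
\begin{equation}\label{e:R}
R=R_B+q(V).
\end{equation}

The next result reduces most questions to basic fields. We write $B^\perp$
for the subgroup of $E$ annihilated by $B$.

\begin{proposition}\label{p:residue}
Suppose that $F$ is not a \textit{C}-field. Then $F$ has a $2$-henselian
valuation, possibly trivial, whose residue field $\bar F$ has
characteristic different from $2$ and whose units have image $B$ in $V$.
The field $\bar F$ is basic and is not a \textit{C}-field, and
\[
J(F)\cong J(\bar F)\oplus V/B .
\]
Here $E$ acts on $J(\bar F)$ through $E/B^\perp=G_{\bar F}^{[2]}$, and
trivially on $V/B$.
\end{proposition}

\begin{proof}
As $B\ne\{0,\rho\}$, a theorem of Arason, Elman and Jacob \cite[2.16]{AEJ}
gives a valuation ring $O$ with $1+\mathfrak m\subset\dot F^2$ whose units
map into $B$. Let $v\colon\dot F\to\Gamma$ be the valuation.

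Suppose that the residue characteristic is $2$. If $0<v(x)<v(4)$, write
$1+x=(1+y)^2$. Then $x=y^2+2y$, which forces $v(y)<v(2)$ and $v(x)=2v(y)$.
So the convex subgroup generated by $v(2)$ lies in $2\Gamma$, and $O[1/2]$
has the same two properties as $O$. We may therefore assume that the
residue characteristic is not $2$, and then $v$ is $2$-henselian.

If $v(a)\notin2\Gamma$, then $1\pm ax^2$ lies in the square class of $1$
or $\pm a$ for every $x$, so $a\notin B$. Hence $B$ is the image of the
units and is identified with $V(\bar F)$. For nonzero $a\in B$ the group
$N(a)$ is the same over $F$ and $\bar F$. So the two fields have the same
wide classes.

The extension of $v$ to $F^{(2)}$ has residue field $\bar F^{(2)}$ and
value group $\frac12\Gamma$. This gives an exact sequence of $E$-modules
\[
0\to J(\bar F)\to J(F)\to\tfrac12\Gamma/\Gamma\to0,
\]
and $\frac12\Gamma/\Gamma\cong V/B$. Let $t$ run through elements of
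$\dot F$ representing a basis of $V/B$. The classes $[\sqrt t]$ are fixed
by $E$, because $-1$ is a square in $F^{(2)}$, and they split the
sequence.
\end{proof}

In this situation $G_q\cong\bbZ_2^X\rtimes\bar G_q$, where $X$ is a basis
of $V/B$ and $\bar G_q=G_q(\bar F)$ acts through the cyclotomic character
\cite[Ch.~22]{Ef}. Moreover $H^*(G_q)$ is free over $H^*(\bar G_q)$ on the
squarefree monomials in $X$ \cite{Wad}.

\section{Indecomposability and the Witt Ring}

We shall prove the following two theorems together.

\begin{theorem}\label{t:decomp}
If $F$ is not a \textit{C}-field, then in the decomposition
$J\cong J(\bar F)\oplus V/B$ the first summand is a nontrivial module with
local endomorphism ring. In particular it is indecomposable.
\end{theorem}

\begin{theorem}\label{t:witt}
Suppose that $F$ is not a \textit{C}-field, and that $-1$ is a square in
both or neither of $F$ and $F'$. If there are an isomorphism of profinite
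groups $E\cong E'$ and a compatible isomorphism $J_2(F)\cong J_2(F')$,
then $WF\cong WF'$.
\end{theorem}

Here is the plan. If $a$ is wide and $x,y\in N(a)$, then
Proposition~\ref{p:90} provides $j\in J_2$ with
\begin{equation}\label{e:syzygy}
\partial j=x\otimes ay+y\otimes ax .
\end{equation}
These are the elements used in \cite{AGKM} to show that $J\ne J_1$.
Identify $E$ with $E'$, let $f\colon J_2(F)\to J_2(F')$ be a module
homomorphism, and let $\varphi\colon R\to R'\subset S^2V$ be its
restriction to the socle. Since $\partial(fj)=(1\otimes\varphi)\partial j$,
Proposition~\ref{p:90} for $F'$ gives
\begin{equation}\label{e:phi}
x\,\varphi(ay)=y\,\varphi(ax)\qquad(a\text{ wide},\ x,y\in N(a)).
\end{equation}
We show that, apart from one small case, this forces $\varphi$ to be a
scalar on $R_B$. One possibility must first be excluded by an argument
with quadratic forms.

\begin{lemma}\label{l:level2}
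If $\rho\ne0$ and $N(\rho)=\{0,\rho\}$, then $F$ is a \textit{C}-field.
\end{lemma}

\begin{proof}
We write square classes multiplicatively in this proof. By hypothesis
$D\la1,1\ra=\{\pm1\}$, so $\la1,1\ra\cong\la-1,-1\ra$. Let $x\ne\pm1$ and
put $D_\pm=D\la1,\pm x\ra$. Neither group contains $-1$, since
$\mp x\notin D\la1,1\ra$. As $D_+\cap D_-\subset D\la1,1\ra$, this
intersection is trivial.

The values of the Pfister form $\la1,1\ra\perp\la x,x\ra$ form a group,
and this group is $\{\pm1\}D_+\cup\{\pm1\}D_-$. So one of these two
subgroups contains the other. After changing the sign of $x$ we have
$D_-\subset\{\pm1\}D_+$, whence $|D_-|\le2$ and $D\la-1,x\ra=\{-1,x\}$.
Then
\[
D_+\subset D\la1,1,x\ra=D\la-1,-1,x\ra
=D\la-1,-1\ra\cup D\la-1,x\ra=\{1,-1,x\}.
\]
Thus $x$ and $-x$ are both rigid.
\end{proof}

Call $F$ \textsl{exceptional} if $b(F)=2$ and $R_B=rB$ for some $r\in B$.

\begin{proposition}\label{p:scalar}
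Suppose that $F$ is not a \textit{C}-field, and let
$\varphi\colon R_B\to S^2V$ be a linear map satisfying \eqref{e:phi}. Then
$\varphi$ is zero or the inclusion, or else $F$ is exceptional and there
is $u\in V$ with $\varphi(rx)=ux$ for all $x\in B$.
\end{proposition}

\begin{proof}
Let $a$ be wide. Apply unique factorization to \eqref{e:phi} with $x,y$
distinct and nonzero. We obtain a class $u(a)\in V$ such that
\[
\varphi(ax)=u(a)x\qquad\text{for all }x\in N(a).
\]
If $a$ and $c$ are distinct orthogonal wide classes, then $u(a)c=u(c)a$.
Hence
\begin{equation}\label{e:eps}
u(a)=\epsilon a\ \text{ and }\ u(c)=\epsilon c
\quad\text{for one and the same }\epsilon\in\bbF_2 .
\end{equation}

Say that a wide class $r$ is \textsl{isolated} if it is orthogonal to no
other wide class. In that case any $x\in N(r)\setminus\{0,r\}$ has
$N(x)=\{0,r\}$. As $x+\rho\in N(x)$, we get $x\in\{\rho,r+\rho\}$.
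Therefore $r$ and $\rho$ are independent, and
\begin{equation}\label{e:isolated}
N(r)=\la r,\rho\ra,\qquad N(\rho)=N(r+\rho)=\{0,r\}.
\end{equation}
In particular there is at most one isolated class, and it is not $\rho$.

If $B=\la r,\rho\ra$ with $r$ isolated, then $R_B=rB$ and we take
$u=u(r)$. Assume from now on that this is not so. If an isolated class $r$
exists, there is then a wide class $a\notin\la r,\rho\ra$. By
\eqref{e:isolated}, $N(a)\cap\la r,\rho\ra=0$, so $\dim B\ge4$.

Put $\bar B=B/\la\rho\ra$. This space is nonzero and $q$ is injective on
it. Let $\Sigma$ consist of its nonzero elements, omitting the image
$\bar r$ of the isolated class if there is one. Each $x\in\Sigma$ is
represented by a wide class $a$ which is not isolated. By \eqref{e:eps},
\[
\varphi q(x)=u(a)(a+\rho)=\epsilon(x)q(x)
\quad\text{for some }\epsilon(x)\in\bbF_2 .
\]
If $x$, $y$ and $x+y$ lie in $\Sigma$, then $q(x)$ and $q(y)$ are
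independent, and linearity gives $\epsilon(x)=\epsilon(y)$. This leaves
only the pairs $x$, $x+\bar r$ to be compared. When they occur we have
$\dim\bar B\ge3$, and both may be compared with any
$y\notin\la x,\bar r\ra$. So $\epsilon(x)$ is a constant $\epsilon$. Since
$\Sigma$ spans $\bar B$, we conclude that $\varphi q=\epsilon q$ on $B$.

For a wide class $a\ne\rho$ this reads $u(a)(a+\rho)=\epsilon a(a+\rho)$,
so $u(a)=\epsilon a$. If $\rho$ is wide, then it is not isolated, and
$u(\rho)=\epsilon\rho$ by \eqref{e:eps}.

Finally let $a,c\in B$ be nonzero and orthogonal. If one of them is wide,
we have shown that $\varphi(ac)=\epsilon ac$. Otherwise $N(a)=\{0,c\}$ and
$N(c)=\{0,a\}$. Lemma~\ref{l:level2} excludes $a=c=\rho$, so we may assume
that $a\ne\rho$. Then $c=a+\rho$ and $ac=q(a)$, so again
$\varphi(ac)=\epsilon ac$. These products span $R_B$.
\end{proof}

\begin{lemma}\label{l:kernel}
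If $F$ is not a \textit{C}-field, then the kernel of the action of $E$ on
$J_2$ is $B^\perp$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:residue}, $B^\perp$ acts trivially. Conversely,
suppose that $\sigma$ acts trivially on $J_2$. Taking $x,y$ independent in
\eqref{e:syzygy}, we get $x(\sigma)ay+y(\sigma)ax=0$, so
$x(\sigma)=y(\sigma)=0$. Thus $\sigma$ is annihilated by $N(a)$ for every
wide $a$.

Every wide class $a$ lies in $N(c)$ for some wide $c$; when $a$ is
isolated we may take $c=a$, by \eqref{e:isolated}. Also $a+\rho\in N(a)$.
Hence the spaces $N(a)$ with $a$ wide span $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:decomp}]
By Proposition~\ref{p:residue} we may assume that $F$ is basic. The action
is nontrivial by Lemma~\ref{l:kernel}.

Let $f$ be an endomorphism of $J$. It preserves $J_2$, so its restriction
$\varphi$ to $J_1=R$ satisfies \eqref{e:phi}. By
Proposition~\ref{p:scalar}, $\varphi$ is zero or the identity. This
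includes the exceptional case, where $uV\subset rV$ forces $u\in\{0,r\}$.
So one of $f$ and $1-f$ vanishes on $J_1$; call it $g$. Then
$g(J_i)\subset J_{i-1}$ for all $i\geq 1$. Hence $g$ is locally nilpotent
and $1-g$ is invertible. We have shown that $f$ or $1-f$ is invertible for
every $f$, which means that the endomorphism ring is local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:witt}]
Identify $E$ with $E'$ and $V$ with $V'$. The action on $J_2(F')$ is
nontrivial, so $F'$ is not a \textit{C}-field by \cite[3.1]{AGKM}.
Lemma~\ref{l:kernel} gives $B=B'$.

If $F$ is not exceptional, Proposition~\ref{p:scalar} shows that the given
isomorphism restricts to the inclusion on $R_B$. Hence $R_B\subset R'_B$.
The same holds with the two fields interchanged. When $b(F)=2$, the space
$R_B$ contains $rB$ for any wide $r$, so it equals $rB$ or $S^2B$.
Consequently either $R_B=R'_B$, or both fields are exceptional, with
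$R_B=rB$ and $R'_B=r'B$. In the second case we alter the identification
$V=V'$ by an automorphism preserving $B$ so that $r=r'$. In either case we
now have $B=B'$ and $R_B=R'_B$.

Put $\delta=\rho+\rho'\in B$. For $a\in B$ we have
$a\delta=a(a+\rho)+a(a+\rho')\in R_B$. If $\delta\ne0$, then $\rho$ and
$\rho'$ are both nonzero by hypothesis. So there is a linear form
$\lambda$ on $V$ with $\lambda(\rho)=1$ and $\lambda(\delta)=0$. The
automorphism $x\mapsto x+\lambda(x)\delta$ sends $\rho$ to $\rho'$. It
preserves $B$, and it preserves $R_B$ because $\delta B\subset R_B$. Thus
we may also assume that $\rho=\rho'$. Then $R=R'$ by \eqref{e:R}, and the
Harrison--Cordes criterion applies.
\end{proof}

\begin{remark}
Neither hypothesis of Theorem~\ref{t:witt} can be dropped. Fields of
levels $1$ and $2$ with $G_q$ free of rank two have the same module $J$.
For $k=\bbR$ and $k=\bbF_3$, the \textit{C}-fields
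$\bigcup_n k((t_1))\cdots((t_n))$ have isomorphic groups $E$ and trivial
modules $J$ of countably infinite dimension, while their Witt rings have
characteristics $0$ and $4$.
\end{remark}

\section{Fields of Finite Cohomological Dimension}

The aim of this section is the following finiteness statement.

\begin{proposition}\label{p:finite}
If $F$ has finite transcendence degree over its prime field and $l(F)$ is
finite, then $\dot F/\dot F^2$ is finite.
\end{proposition}

We deduce it from an inequality which Carlsson \cite{Ca} proved for finite
complexes, and which is applied in \cite[\S5]{AGKM} to finitely generated
groups. Our cohomology groups may be infinite, so we give a proof. It is
an argument with ghost maps, in the spirit of \cite{ABIM}.

\begin{lemma}\label{l:carlsson}
Let $G$ be a profinite group with $\cd_2(G)\le d<\infty$. Let $H$ be an
open normal subgroup such that $P=G/H$ is an elementary abelian $2$-group
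of rank $n$. Then
\[
\sum_{i=0}^d l(H^i(H))\ge n+1 .
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\bbF_2[P]=\bbF_2[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$. Over
this ring free and injective modules are the same. The continuous cochain
complex $C=C^*(G,\Lambda)$ consists of free $\Lambda$-modules. Its
cohomology is $H^*(H)$ by Shapiro's lemma, and $C^P=C^*(G,\bbF_2)$.

Let $Z^i\subset C^i$ be the cocycles. Then $C^d\to C^{d+1}\to\cdots$ is an
injective resolution of $Z^d$, so $H^1(P,Z^d)=H^{d+1}(G)=0$ and $Z^d$ is
free. Thus
\[
D=(C^0\to\dots\to C^{d-1}\to Z^d)
\]
is a bounded complex of free modules with cohomology $H^*(H)$.

Let $K^-$ and $K^+$ be the complexes with $\bbF_2[t]/(t^2)$ in each degree
$\le0$, respectively $\ge0$, and with differential $t$. Multiplication by
$t$ in degree zero is a quasi-isomorphism $K^-\to K^+$. For $0\le i\le n$
let $K_i$ be the tensor product over $\bbF_2$ of copies of $K^+$ in the
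variables $t_1,\dots,t_i$ and of $K^-$ in the other variables. We obtain
complexes of free $\Lambda$-modules and quasi-isomorphisms
$K_{i-1}\to K_i$ with image in $t_iK_i$.

For a bounded complex $X$ put $T_i(X)=H^*(X\otimes_\Lambda K_i)$. Each
$T_i$ takes short exact sequences to long exact sequences. The natural map
$T_{i-1}(X)\to T_i(X)$ is zero if $X$ is a trivial module placed in one
degree. It is an isomorphism if $X$ consists of free modules.

Filter $D$ by the subcomplexes $C^0\to\dots\to C^{i-1}\to Y\to0$, where
$Y\subset Z^i$ runs through the inverse images of the socle series of
$H^i(H)$, for $0\le i\le d$. Exactly $m=\sum l(H^i(H))$ of the successive
quotients are trivial modules placed in one degree. The others are
two-term complexes whose differential is an isomorphism, and all $T_i$
vanish on these. Let $D'\subset D''$ be a step of the first kind. A class
in $T_{i-1}(D'')$ maps to zero in $T_i(D''/D')$, so its image in
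$T_i(D'')$ comes from $T_i(D')$.

If $m\le n$, it follows that the isomorphism $T_0(D)\to T_m(D)$ is zero.
But $K_0$ resolves $\bbF_2$ and $D$ is free, so
\[
T_0(D)\cong H^*(D\otimes_\Lambda\bbF_2)\cong H^*(D^P),
\]
which is nonzero in degree $0$. Hence $m\ge n+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:finite}]
The absolute Galois group of $F(\sqrt{-1})$ has finite cohomological
$2$-dimension $d$ \cite[II.4]{Serre}. Choose an integer $l\ge1$ with
$l(F)\le l$. Let $P$ be a subgroup of $\Gal(F^{(2)}/F(\sqrt{-1}))$ of
finite rank $n$. Apply Lemma~\ref{l:carlsson} to the absolute Galois
groups $G$ of $(F^{(2)})^P$ and $H$ of $F^{(2)}$.

By Voevodsky's theorem \cite{Voe}, $H^i(H)$ is a quotient of
$J^{\otimes i}$, so its length is at most $i(l-1)+1$. Therefore
\[
n\le\sum_{i=1}^d\bigl(i(l-1)+1\bigr).
\]
This bound is independent of $P$, so $E$ is finite.
\end{proof}

\section{Length and Basic Rank}

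For a \textit{C}-field we have $l(F)\le1$ by \cite[3.1]{AGKM}. All other
fields are covered by the following theorem.

\begin{theorem}\label{t:length}
Suppose that $F$ is not a \textit{C}-field, and let $b=b(F)$. If $b$ is
infinite, then so is $l(F)$. If $b$ is finite, then $l(F)=b$ when some
anisotropic binary form represents $2^b$ square classes, and $l(F)=b-1$
otherwise.
\end{theorem}

The \textsl{radical} of a field is the group of square classes orthogonal
to all square classes. For finite $b$, the condition on binary forms says
that $N(a)=B$ for some $a\ne0$. Equivalently, $\bar F$ has nonzero
radical.

We first treat finite $b$, using the following result of Pstr\k{a}gowski
\cite[Theorems 1.3 and 1.6]{Ps}. A \textsl{dyadic group} means the group
$G_q$ of a finite extension of $\bbQ_2$. It is a Demu\v skin group of rank
at least three. Free products are taken among pro-$2$-groups.

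\begin{theorem}[Pstr\k{a}gowski]\label{t:ETC}
Suppose that $\dot F/\dot F^2$ is finite.
\begin{enumerate}
\item The group $G_q$, with its cyclotomic character $\theta$, is obtained
from the trivial group, $\bbZ_2$, $\bbZ/2\bbZ$ and dyadic groups by
finitely many free products and extensions $G\mapsto\bbZ_2\rtimes G$. In
an extension, $G$ acts through $\theta$, and $\theta$ is trivial on the
normal subgroup $\bbZ_2$.
\item If $H^{>0}(G_q)=I_1\oplus\dots\oplus I_s$ with indecomposable graded
ideals $I_i$, then $G_q=G_1*\dots*G_s$ for subgroups $G_i$ such that
restriction identifies $H^*(G_i)$ with $H^*(G_q)/\bigoplus_{k\ne i}I_k$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:shape}
Suppose that $F$ is basic, is not a \textit{C}-field, and has finitely many
square classes. Then $G_q$ is a dyadic group or a free product $G_1*G_2$
of nontrivial groups. If the radical of $F$ is nonzero, then $G_q$ is such
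a product with $G_2\cong\bbZ_2$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:ETC}, $G_q$ is a free product of factors which are
$\bbZ_2$, $\bbZ/2\bbZ$, dyadic, or of the form $\bbZ_2\rtimes G$ with
$G\ne1$. Consider a factor of the last kind, and a class $t$ in its first
cohomology which is nonzero on $\bbZ_2$. The spectral sequence of the
split extension shows that cup product with $t$ is injective on $H^1(G)$.
So the cup product of this factor has zero radical, and the annihilator of
$t$ has dimension at most one.

If this factor were all of $G_q$, then $\rho\in H^1(G)$ and neither $t$
nor $t+\rho$ would be wide, contrary to $B=V$. Since $\dim V\ge2$, the
first assertion follows. The radical for a free product is the sum of the
radicals for its factors, and among the four kinds of factor only $\bbZ_2$
has nonzero radical.
\end{proof}

For a pro-$2$-group $G$ write $J(G)=H^1(\Phi(G))$.

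\begin{lemma}\label{l:product}
Let $G=G_1*G_2$, where $G_i$ has finite rank $n_i\ge1$. Let $\Lambda_i$ be
the group algebra of $G_i/\Phi(G_i)$ over $\bbF_2$, and $\nu_i$ its norm
element. There is an exact sequence of
$\Lambda_1\otimes\Lambda_2$-modules
\[
0\to\frac{\Lambda_1}{(\nu_1)}\otimes\frac{\Lambda_2}{(\nu_2)}\to J(G)\to
\bigl(J(G_1)\otimes\Lambda_2\bigr)\oplus
\bigl(\Lambda_1\otimes J(G_2)\bigr)\to0 .
\]
Hence $l(J(G))\ge n_1+n_2-1$, and $l(J(G))\ge n_1+n_2$ if
$G_2\cong\bbZ_2$.
\end{lemma}

\begin{proof}
Put $\Lambda=\Lambda_1\otimes\Lambda_2$, so that $J(G)=H^1(G,\Lambda)$.
The sequence is the Mayer--Vietoris sequence \cite[\S4.1]{NSW}
\[
0\to\Lambda/(\Lambda^{G_1}+\Lambda^{G_2})\to H^1(G,\Lambda)\to
H^1(G_1,\Lambda)\oplus H^1(G_2,\Lambda)\to0 .
\]
The left-hand term is graded and generated by $1$, with top degree
$(n_1-1)+(n_2-1)$. So it has length $n_1+n_2-1$. If $G_2\cong\bbZ_2$, then
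$J(G_2)=\bbF_2$, and $J(G)$ has the quotient $\Lambda_1$, of length
$n_1+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:length}]
Suppose first that $b$ is finite. By Proposition~\ref{p:residue} we may
assume that $F$ is basic, so that $E$ has rank $b$. Let $I$ be the
augmentation ideal of $\bbF_2[E]$.

The upper bounds are obtained as in \cite[\S5]{AGKM}. The ideal $I^b$ is
spanned by the norm element. This element annihilates $J$, since the
elements of $F$ are squares in $F^{(2)}$. Thus $l(F)\le b$.

The ideal $I^{b-1}$ is generated by norm elements of subgroups of index
two. So if $l(F)=b$, there are a quadratic extension $K/F$ and
$\gamma\in\dot F^{(2)}$ with $N_{F^{(2)}/K}(\gamma)\notin\dot F\dot K^2$.
By the square class exact sequence of $K/F$ \cite[VII.3]{Lam}, the element
$N_{F^{(2)}/F}(\gamma)$ is not a square in $F$. It is a norm from every
quadratic extension of $F$, so the radical is nonzero.

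For the lower bounds we use Lemma~\ref{l:shape}. If $G_q$ is a free
product, Lemma~\ref{l:product} gives $l(F)\ge b-1$, and $l(F)\ge b$ when
the radical is nonzero. If $G_q$ is dyadic, then the radical is zero and
$H^2(\Phi(G_q))=\bbF_2$. Lemma~\ref{l:carlsson} gives
$1+l(F)+1\ge b+1$. This settles the case of finite $b$.

Now suppose that $b$ is infinite and $l(F)$ is finite. Given $n\geq 1$,
choose $a_1,\dots,a_n\in\dot F$ representing independent wide classes. For
each $i$ choose two values $x^2-a_iy^2$ with independent square classes.
Let $F_0$ be the algebraic closure in $F$ of the subfield generated by the
$a_i$ and all these $x$ and $y$.

Then $V(F_0)\to V(F)$ is injective, so $G_q(F)\to G_q(F_0)$ is onto. It
maps Frattini subgroup onto Frattini subgroup. Hence $J(F_0)$ is a
submodule of $J(F)$, and $l(F_0)\le l(F)$. By Proposition~\ref{p:finite},
$F_0$ has finitely many square classes. The $a_i$ are independent and wide
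over $F_0$, so $F_0$ is not a \textit{C}-field and $b(F_0)\ge n$. The
finite case now gives $l(F)\ge n-1$. As $n$ is arbitrary, this is a
contradiction.
\end{proof}

\begin{corollary}\label{c:finite}
For any field $F$ the following are equivalent:
\begin{enumerate}
\item $b(F)$ is finite;
\item $F^{\{3\}}/F^{(3)}$ is a finite extension;
\item $J_2/J_1$ is finite;
\item the \textit{V}-group of $F$ is nilpotent.
\end{enumerate}
\end{corollary}

\begin{proof}
All four hold for \textit{C}-fields, so suppose that $F$ is not one. The
group $\Gal(F^{\{3\}}/F^{(3)})$ is dual to
$J/J_1\cong J(\bar F)/J_1(\bar F)$. If (1) holds, then $\bar G_q$ is
finitely generated and $J(\bar F)$ is finite, which gives (2). Clearly (2)
implies (3). If (3) holds, an open subgroup of $E$ acts trivially on
$J_2$, and (1) follows from Lemma~\ref{l:kernel}. Finally, (4) is
equivalent to $l(F)<\infty$, and so to (1) by Theorem~\ref{t:length}.
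\end{proof}

In the examples below we use the fact that a finite free product of
pro-$2$ absolute Galois groups of fields of characteristic zero is again
such a group \cite[1.3]{EH}.

\begin{corollary}\label{c:index}
If $3\le b=b(F)<\infty$, then
\[
2^{b-1}-2\le\log_2[F^{\{3\}}:F^{(3)}]\le2^b(b-1)+1-\binom{b+1}{2},
\]
and both bounds are attained for every $b$.
\end{corollary}

\begin{proof}
We may assume that $F$ is basic, and we must estimate $e=\dim J/J_1$. The
module $J$ embeds in the corresponding module for a free group of rank
$b$. The latter has dimension $2^b(b-1)+1$, and its socle has dimension
$\binom{b+1}{2}$. This proves the upper bound and its sharpness.

If $G_q$ is dyadic, then $e=2^b(b-2)+3-\binom{b+1}{2}$ by
\cite[5.6, 5.7]{AGKM}, and this exceeds the lower bound. Otherwise
$G_q=G_1*G_2$ as in Lemma~\ref{l:product}, with $n_1+n_2=b$. Let $r_i$ be
the dimension of the socle of $J(G_i)$. The map $q$ for the fixed field of
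$G_i$ shows that $r_i\ge n_i-1$. Also $\dim R=r_1+r_2+n_1n_2$. Hence
Lemma~\ref{l:product} gives
\[
e\ge(2^{n_1}-1)(2^{n_2}-1)+(2^{n_2}-1)(n_1-1)+(2^{n_1}-1)(n_2-1)-n_1n_2 .
\]
The first term is at least $2^{b-1}-1$. The next two add up to at least
$n_2(n_1-1)+(n_2-1)=n_1n_2-1$. This proves the lower bound.

For equality take $G_1=\bbZ/2\bbZ$, and let $G_2$ be the group $G_q$ of
$\bbR((t_1))\cdots((t_{b-2}))$. Then $J(G_1)=0$ and $J(G_2)$ is trivial of
dimension $b-2$, so $e=2^{b-1}-2$. The resulting field is basic, because
the generator $a$ of $H^1(G_1)$ is wide and $N(a)=H^1(G_2)$.
\end{proof}

We can now answer Question 5.1 of \cite{AGKM}.

\begin{corollary}\label{c:gao}
Let $F$ be a nonreal field with $2^n$ square classes, where
$1\le n<\infty$. Then
\[
l(F)+\cd(G_q)\ge n+1 .
\]
Equality holds if and only if $F$ is a \textit{C}-field, or $\bar G_q$ is
free, or $\cd(\bar G_q)=2$ and $\bar F$ has zero radical.
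\end{corollary}

\begin{proof}
For \textit{C}-fields this is \cite[5.2]{AGKM}. Otherwise
$\cd(G_q)=n-b+\cd(\bar G_q)$, by the description of $H^*(G_q)$ at the end
of \S2. If the radical of $\bar F$ is nonzero, Theorem~\ref{t:length}
gives $l(F)+\cd(G_q)=n+\cd(\bar G_q)$, and $\cd(\bar G_q)\ge1$ with
equality exactly for free groups. If the radical is zero, the sum is
$n-1+\cd(\bar G_q)$, and $\cd(\bar G_q)\ge2$.
\end{proof}

\begin{example}
If $G_q=\bbZ_2^m*\bbZ_2$ with $m\geq 1$, then $F$ is nonreal and basic, and
its radical is nonzero. Here $l(F)=n=m+1$ and $\cd(G_q)=m$. So
$l(F)+\cd(G_q)$ exceeds $n+1$ by $m-1$. In particular equality already
fails for a field with eight square classes.
\end{example}

\section{The \textit{V}-group and the Witt Ring}

The Witt ring always determines the \textit{W}-group \cite{MS}, so for
\textit{C}-fields it determines the \textit{V}-group. We extend this to
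all fields of finite basic rank.

\begin{theorem}\label{t:Vgroup}
If $b(F)$ is finite and $WF\cong WF'$, then the \textit{V}-groups of $F$
and $F'$ are isomorphic.
\end{theorem}

\begin{proof}
Fix an isomorphism $h\colon V\to V'$ carrying $\rho$ to $\rho'$ and $R$
onto $R'$. It carries $B$ onto $B'$, and by \cite{Voe} it extends to an
isomorphism of cohomology rings. We show by induction on $b=b(F)$ that
there is an isomorphism of \textit{V}-groups which matches the characters
$\rho$ and $\rho'$.

If $F$ is a \textit{C}-field, then so is $F'$. Each \textit{V}-group is
then the \textit{W}-group, which is the central extension of $E$ with
space of $k$-invariants $R$. So $h$ gives the required isomorphism.

Otherwise the decomposition $G_q=\bbZ_2^X\rtimes\bar G_q$ yields
\[
G_q/\Phi^2(G_q)\cong(\bbZ/4\bbZ)^X\rtimes\bar G_q/\Phi^2(\bar G_q),
\]
where $\sigma$ acts by $(-1)^{\rho(\sigma)}$. We may therefore assume that
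both fields are basic, and apply Lemma~\ref{l:shape}.

Suppose that one of $G_q$, $G'_q$ is a nontrivial free product. Then
$H^{>0}(G_q)$ is a direct sum of $s\ge2$ indecomposable ideals, and $h$
transports this decomposition to $F'$. Theorem~\ref{t:ETC}(2) gives
\[
G_q=G_1*\dots*G_s,\qquad G'_q=G'_1*\dots*G'_s,
\]
where the fixed fields of $G_i$ and $G'_i$ have isomorphic Witt rings and
fewer than $2^b$ square classes. By induction
$G_i/\Phi^2(G_i)\cong G'_i/\Phi^2(G'_i)$, compatibly with the characters.
Since $\Phi^2(G_i)\subset\Phi^2(G_q)$, the \textit{V}-group of $F$ is the
free product of the groups $G_i/\Phi^2(G_i)$ modulo its own subgroup
$\Phi^2$. The same holds for $F'$, and the claim follows.

In the remaining case both groups are dyadic of rank $b$. By Labute's
classification \cite{Lab}, after deleting fourth powers the defining
relation is one of
\[
[x_1,x_2]\cdots[x_{b-1},x_b],\quad
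x_1^2[x_2,x_3]\cdots[x_{b-1},x_b],\quad
x_1^2[x_1,x_2]\cdots[x_{b-1},x_b].
\]
These occur respectively when $\rho=0$, when $b$ is odd, and when $b$ is
even and $\rho\ne0$. Fourth powers lie in $\Phi^2$, so the two
\textit{V}-groups are isomorphic. Any isomorphism between them carries $R$
to $R'$. It therefore matches $\rho$ with $\rho'$, because $\rho$ is the
only class with $a(a+\rho)\in R$ for all $a$.
\end{proof}

The module $J$ is dual to the Frattini subgroup of the \textit{V}-group.
Combining Theorems~\ref{t:witt} and \ref{t:Vgroup}, we obtain the
following.

\begin{corollary}
Suppose that $2\le b(F)<\infty$, and that $-1$ is a square in both or
neither of $F$ and $F'$. The following are equivalent:
\begin{enumerate}
\item $WF\cong WF'$;
\item the \textit{V}-groups of $F$ and $F'$ are isomorphic;
\item the pairs $(G_F^{[2]},J(F))$ and $(G_{F'}^{[2]},J(F'))$ are
isomorphic.
\end{enumerate}
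\end{corollary}

\end{document}
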